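\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bone}{\boldsymbol{1}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\de}{\mathsf{d}}
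\newcommand{\sph}{\mathsf{sph}}
\newcommand{\Tr}{\operatorname{\mathsf{Tr}}}
\newcommand{\Var}{\operatorname{\mathsf{Var}}}

\title[Critical SK fluctuations by integration by parts]{Critical fluctuations of the Sherrington--Kirkpatrick model by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 82B44; Secondary 60F05, 82B27}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Du and Huang that the free energy of the zero-field Sherrington--Kirkpatrick model at $\beta=1$ has variance $\frac16\log N+O(1)$ and is asymptotically Gaussian. The argument also recovers their overlap bounds at scale $N^{-1/3}$. It uses no eigenvalue estimates, contour integrals, cavity expansions or percolation bounds. The critical exponent comes instead from two integration by parts identities for the spherical model, combined with log-concavity.
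\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}
\label{s:intro}

The Sherrington--Kirkpatrick (SK) model \cite{SK75} is the basic mean-field model of a spin glass. Let $\bW$ be an $N\times N$ GOE matrix, with density proportional to $\exp(-\frac N4\|\bW\|_F^2)$ on real symmetric matrices. Its entries have variance $1/N$ off the diagonal and $2/N$ on it. For $\bx,\by\in\bbR^N$, define the Hamiltonian and the overlap by
\[
 H_N(\bx)=\frac12(\bW\bx,\bx)\,,\qquad R(\bx,\by)=\frac{(\bx,\by)}{N}\,,
\]
so that $\bbE H_N(\bx)H_N(\by)=\frac N2R(\bx,\by)^2$. We work on $\Sigma_N=\{\pm1\}^N$ at the critical inverse temperature $\beta=1$, where the partition function and free energy are
\[
 Z_N=2^{-N}\sum_{\bx\in\Sigma_N}e^{H_N(\bx)}\,,\qquad F_N=\log Z_N\,.
\]

For fixed $\beta<1$, the centered free energy has a Gaussian limit with variance $-\frac12\log(1-\beta^2)$ \cite{ALR87,CN95}. Cutting off this divergence at distance $N^{-1/3}$ from criticality gives $\frac16\log N$, the critical variance predicted by Aspelmeier \cite{Asp08}. Du and Huang proved this prediction, together with a central limit theorem. Our purpose is to give a simpler proof of their result.

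\begin{thm}[\cite{DH26a}]\label{t:main}
As $N\to\infty$:
\begin{enumerate}[label=(\alph*)]
 \item $\Var(F_N)=\frac16\log N+O(1)$;
 \item $\bigl(\frac16\log N\bigr)^{-1/2}\bigl(F_N-\frac N4+\frac1{12}\log N\bigr)$ converges in distribution to $\cN(0,1)$.
\end{enumerate}
\end{thm}

We deduce both parts from one estimate on fractional moments.

\begin{thm}\label{t:moments}
Uniformly in $\lambda\in[-1,1]$,
\[
 \log\bbE[Z_N^\lambda]=\frac{\lambda N}{4}+\lambda(\lambda-1)\left(\frac{\log N}{12}+O(1)\right).
\]
\end{thm}

Another page of work gives the second main result of \cite{DH26a}, which settled a conjecture of Talagrand \cite[\S11.7]{Tal11}. Write $\la\cdot\ra$ for the average over independent samples $\bx^1,\bx^2,\ldots$ from the Gibbs measure $2^{-N}e^{H_N(\bx)}/Z_N$, and set $R_{i,j}=R(\bx^i,\bx^j)$.

\begin{thm}[\cite{DH26a}]\label{t:overlap}
For some universal $c>0$, we have $\bbE\la\exp(cN^{1/3}|R_{1,2}|)\ra\le2$ and $\bbE\la R_{1,2}^2\ra\ge cN^{-2/3}$.
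\end{thm}

\subsection{Related work}

Chen and Lam \cite{CL19} showed that $\Var(F_N)=O(\log^2N)$. Schertzer \cite{Sch26} improved this to $\frac14\log N+O(1)$, using a Gaussian convexity theorem of W.-K.~Chen \cite{Che23}. Dey and Kang \cite{DK26} obtained the sharp variance and a CLT at $\beta=1-cN^{-1/3}$. Two proofs of the sharp variance at $\beta=1$ precede ours.

Du and Huang \cite{DH26a} compare $Z_N$ with the partition function of the spherical SK model. They locate the overlap scale through contour integrals for one and two spherical replicas, which they analyze with estimates for the GOE edge. The variance then follows from the cavity expansion of \cite{DK26}. Their CLT is transferred from Landon's CLT for the spherical model \cite{Lan22}, itself a result of random matrix theory.

Y.~Chen \cite{Che26} gave a different proof of part (a), which is the closest to ours in outline. He uses \cite{Che23} to reduce the variance to an upper bound on an entropy and a lower bound on an inverse moment. The upper bound comes from the information-percolation inequality of \cite{AB20} and the susceptibility of the critical Erd\H{o}s--R\'enyi graph. For the lower bound he passes to the sphere by Jensen's inequality, and then uses a contour formula, GOE edge estimates, and an identity between GOE eigenvalue densities in consecutive dimensions. That paper states no CLT, although the argument of \S\ref{s:main} would extract one from its estimates.

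Tierz \cite{Tie26} bounds the variance from above in terms of $\bbE\la R_{1,2}^2\ra$, and obtains the constant $\frac16$ by invoking Theorem~\ref{t:overlap}. The limiting overlap law is identified in \cite{DH26b}, and the critical window is treated in \cite{CLSX26}. We do not recover these last two results.

\subsection{Main idea: the critical exponent from two identities}

Consider the critical spherical model. Let $r^2$ be its mean square overlap, and let $\bM$ be the Gibbs average of $\bx\bx^\top/N$, a positive semidefinite matrix. Integrating by parts on the sphere against two test functions gives, up to lower order terms,
\[
 \bbE\Tr\bM^3\asymp\frac1N\,,\qquad r^4\lesssim\bbE\Tr\bM^4\,.
\]
The law of the overlap is essentially log-concave, so $\bbE\Tr\bM^5\lesssim r^5$. By the Cauchy--Schwarz inequality,
\[
 r^8\lesssim(\bbE\Tr\bM^4)^2\le\bbE\Tr\bM^3\cdot\bbE\Tr\bM^5\lesssim\frac{r^5}{N}\,.
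\]
Thus $r\lesssim N^{-1/3}$. This computation is the new step. It works at every $\beta\le1$, and also after the disorder is tilted by a power of the partition function. As a result it replaces both the random matrix input and the percolation input of the earlier proofs.

Several other ideas are borrowed. The comparison with the sphere, the log-concavity of the spherical overlap, and the reweighted second moment are due to Du and Huang \cite{DH26a}; we use them under a tilted law. Gaussian convexity was brought to this problem by Schertzer \cite{Sch26}, and the reduction to an entropy and a spherical inverse moment is Y.~Chen's \cite{Che26}. The first of our two identities is a spherical counterpart of the cavity equation in \cite[Chapter~11]{Tal11} and \cite{DK26}. Both can be read as Schwinger--Dyson equations for the cubic replica theory that physicists use at the critical point \cite{PRS93}.

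Apart from textbook facts, the proofs quote only Pr\'ekopa's theorem and the Bou\'e--Dupuis formula. Each is stated where it is used.

\subsection*{Notation}

The letters $c,C$ denote positive universal constants whose values may vary. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$. All bounds are for large $N$, and are uniform in the parameters $t\in[0,1]$ and $\lambda\in[-1,1]$ used below. Every log-partition function in this paper is a smooth, convex, Lipschitz function of $\bW$. In particular, partition functions have finite moments of all real orders, which justifies our differentiations and Gaussian integrations by parts.

\section{Proof overview}
\label{s:overview}

Let $\nu_N$ be the uniform probability measure on the sphere $S_N=\{\bx\in\bbR^N:\|\bx\|^2=N\}$, which contains $\Sigma_N$. For $t=\beta^2\in[0,1]$, put
\[
 \ell_t(\bx)=\exp\left(\sqrt t\,H_N(\bx)-\frac{tN}4\right),\qquad Y_t=\int\ell_t(\bx)\,\de\nu_N(\bx)\,.
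\]
The normalized critical partition functions of the cube and the sphere, and their ratio, are
\[
 L=e^{-N/4}Z_N\,,\qquad Y=Y_1\,,\qquad X=L/Y\,.
\]
Both $L$ and $Y$ have mean one. For $U\in\{L,Y\}$, define
\[
 \Phi_U(\lambda)=\frac{\log\bbE[U^\lambda]}{\lambda(\lambda-1)}\,,
\]
extended continuously by $\Phi_U(0)=-\bbE\log U$ and $\Phi_U(1)=\bbE[U\log U]$. If $\log U$ were Gaussian, $\Phi_U$ would be constant and equal to half its variance. Theorem~\ref{t:moments} says that $\Phi_L=\frac1{12}\log N+O(1)$ on $[-1,1]$. It rests on two estimates.

\begin{ppn}[Proved in \S\ref{s:sphere}]\label{p:sphere}
For $\lambda\in[-1,1]$, we have $\Phi_Y(\lambda)=\frac1{12}\log N+O(1)$.
\end{ppn}

\begin{ppn}[Proved in \S\ref{s:cube}]\label{p:compare}
We have $\bbE[L^2/Y]\lesssim1$.
\end{ppn}

Gaussian convexity shows that $\Phi_L$ is nondecreasing, and Jensen's inequality compares it with $\Phi_Y$ at $\lambda=\pm1$. This gives, for $\lambda\in[-1,1]$,
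\begin{equation}\label{e:chain}
 \Phi_Y(-1)\le\Phi_L(-1)\le\Phi_L(\lambda)\le\Phi_L(1)\le\Phi_Y(1)+\log\bbE[L^2/Y]\,.
\end{equation}
By the two propositions, both ends equal $\frac1{12}\log N+O(1)$. We prove \eqref{e:chain} and deduce Theorems~\ref{t:main} and~\ref{t:moments} in \S\ref{s:main}. Theorem~\ref{t:overlap} is proved in \S\ref{s:overlap}, which is not needed for the other results.

\section{The overlap of the spherical model}
\label{s:sphere}

In this section we prove Proposition~\ref{p:sphere}. Fix $t\in[0,1]$ and $\lambda\in[-1,1]$. Let $\la\cdot\ra_t^\sph$ denote the average over independent replicas with law $Y_t^{-1}\ell_t\,\de\nu_N$, and define
\[
 \sE[f]=\frac{\bbE[Y_t^\lambda\la f\ra_t^\sph]}{\bbE[Y_t^\lambda]}\,,\qquad r=r(t,\lambda)=\sE[R_{1,2}^2]^{1/2}\,.
\]
Under $\sE$, the disorder is tilted by $Y_t^\lambda$, and the replicas are i.i.d.\ given the disorder. The main estimate is the following.

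\begin{ppn}\label{p:r}
We have $r\lesssim N^{-1/3}$ and $(Nr^2)^{-1}=1-t+O(N^{-1/3})$.
\end{ppn}

\subsection{Log-concavity}

The next lemma is a tilted version of \cite[Lemmas~2.1 and~3.3]{DH26a}, with the same proof.

\begin{lem}\label{l:K}
There is a smooth, positive, even, log-concave function $K=K_{t,\lambda}$ on $[-1,1]$ such that, for all $\bx,\by\in S_N$ with $R(\bx,\by)=q$,
\begin{equation}\label{e:K}
 \frac{\bbE[\ell_t(\bx)\ell_t(\by)Y_t^{\lambda-2}]}{\bbE[Y_t^\lambda]}=e^{tNq^2/2}K(q)\,.
\end{equation}
\end{lem}

\begin{proof}
Weighting by $\ell_t(\bx)\ell_t(\by)$ shifts the mean of $\bW$ by $\sqrt t(\bx\bx^\top+\by\by^\top)/N$, and the weight has expectation $e^{tNq^2/2}$. The shift is orthogonally conjugate to
\[
 \bA_q=\sqrt t\left((1+q)\be_1\be_1^\top+(1-q)\be_2\be_2^\top\right).
\]
Both $Y_t$ and the law of $\bW$ are invariant under conjugation. Hence \eqref{e:K} holds with
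\[
 K(q)=\bbE[Y_t(\bW+\bA_q)^{\lambda-2}]\big/\bbE[Y_t^\lambda]\,.
\]
Exchanging $\be_1$ and $\be_2$ shows that $K$ is even. Since $\log Y_t$ is convex and $\lambda<2$, the product of $Y_t(\bW+\bA_q)^{\lambda-2}$ with the density of $\bW$ is log-concave in $(q,\bW)$. Pr\'ekopa's theorem \cite{Pre73} states that marginals of log-concave functions are log-concave, so $K$ is log-concave.
\end{proof}

The overlap of two independent uniform points of $S_N$ has density $\rho(q)=\rho(0)(1-q^2)^{(N-3)/2}$ on $[-1,1]$. By \eqref{e:K}, the density of $R_{1,2}$ under $\sE$ is therefore
\begin{equation}\label{e:psi}
 \psi(q)=\rho(q)e^{tNq^2/2}K(q)\,.
\end{equation}

\begin{lem}\label{l:psi}
We have $\psi(0)\asymp r^{-1}$ and $\psi(q)\lesssim r^{-1}e^{-c|q|/r}$. Moreover, $r^4\lesssim1/N$.
\end{lem}

\begin{proof}
Let $\phi$ be the probability density proportional to $e^{-3q^2/2}\psi(q)$, extended by zero to $\bbR$. Then $\phi\asymp\psi$. Since $(\log\rho)''\le-(N-3)$, the even function $\phi$ is log-concave, and thus nonincreasing on $[0,\infty)$. Put $h=\phi(0)$. Monotonicity gives $\phi(q)\le1/(2q)$ for $q>0$, so $\phi(2/h)\le h/4$. By log-concavity,
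\[
 \phi(q)\le4h\,2^{-h|q|}\qquad\text{for all }q\,.
\]
This implies $r\lesssim1/h$. Conversely, $\phi\le h$ forces $\phi$ to have mass at least $\frac12$ on $\{|q|\ge1/(4h)\}$, so $r\gtrsim1/h$. The first two claims follow.

Next, $qK'(q)\le0$ because $K$ is even and log-concave. Thus
\[
 -q\,\frac{\psi'(q)}{\psi(q)}\ge\frac{(N-3)q^2}{1-q^2}-Nq^2\ge(N-3)q^4-3\,.
\]
Integrate against $\psi$, and note that $-\int q\psi'=\int\psi=1$. This gives $(N-3)r^4\le(N-3)\sE[R_{1,2}^4]\le4$.
\end{proof}

Lemma~\ref{l:psi} implies $\sE|R_{1,2}|^k\lesssim r^k$ for $k\le5$. By H\"older's inequality, any product of $k$ overlaps between distinct replicas then satisfies
\begin{equation}\label{e:products}
 \sE|R_{i_1,j_1}\cdots R_{i_k,j_k}|\lesssim r^k\qquad(k\le5)\,.
\end{equation}

\subsection{Integration by parts}

Let $D$ denote the derivative in the variable $\bx^1$ along the vector field $\bx^2-R_{1,2}\bx^1$, which is tangent to $S_N$ at $\bx^1$. For $j\ge2$,
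\[
 DR_{1,j}=R_{2,j}-R_{1,2}R_{1,j}\,.
\]
Set $T_j=R_{1,j}(R_{2,j}-R_{1,2}R_{1,j})$. In particular $T_1=0$ and $T_2=R_{1,2}-R_{1,2}^3$.

\begin{lem}\label{l:ibp}
For $n\ge2$ and any smooth function $f$ of $\bx^1,\ldots,\bx^n$,
\[
 (N-1)\,\sE[R_{1,2}f]=\sE[Df]+tN\,\sE\Bigl[f\Bigl(\sum_{j=2}^nT_j-(n-\lambda)T_{n+1}\Bigr)\Bigr]\,.
\]
\end{lem}

\begin{proof}
The vector field is the tangential part of the constant vector $\bx^2$, so its divergence on $S_N$ is $-(N-1)R_{1,2}$. The divergence theorem in the variable $\bx^1$ gives
\[
 (N-1)\la R_{1,2}f\ra_t^\sph=\la Df\ra_t^\sph+\sqrt t\,\la f\,DH_N(\bx^1)\ra_t^\sph\,.
\]
Multiply by $Y_t^\lambda$ and take expectations. The last term becomes
\[
 \sqrt t\int f\;\bbE\Bigl[DH_N(\bx^1)\,Y_t^{\lambda-n}\prod_{j=1}^n\ell_t(\bx^j)\Bigr]\,\de\nu_N^{\otimes n}\,.
\]
Differentiating the covariance of $H_N$ shows that $\bbE[DH_N(\bx^1)\,H_N(\bx^j)]=NT_j$ for every $j\ge1$. Now integrate by parts in the Gaussian variable $DH_N(\bx^1)$. The factor $\ell_t(\bx^j)$ contributes $\sqrt tNT_j$. The factor $Y_t^{\lambda-n}$ contributes $(\lambda-n)\sqrt tNT_{n+1}$, averaged over a new replica $\bx^{n+1}$. Dividing by $\bbE[Y_t^\lambda]$ completes the proof.
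\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:r}]
Let $\bM=\la\bx\bx^\top\ra_t^\sph/N$, and for $k=3,4,5$ define
\[
 m_k=\sE[\Tr\bM^k]=\sE[R_{1,2}R_{2,3}\cdots R_{k,1}]\,.
\]
Since $\bM$ is positive semidefinite, $m_k\ge0$, and the Cauchy--Schwarz inequality gives $m_4^2\le m_3m_5$. By \eqref{e:products}, $m_k\lesssim r^k$.

First apply Lemma~\ref{l:ibp} with $n=2$ and $f=R_{1,2}$, for which $Df=1-R_{1,2}^2$. The result is
\[
 Nr^2=1+tN\,\sE[R_{1,2}(T_2-(2-\lambda)T_3)]\,.
\]
Bounding the products of four overlaps by \eqref{e:products}, we obtain
\begin{equation}\label{e:first}
 (1-t)r^2+(2-\lambda)t\,m_3=\frac1N+O(r^4)\,.
\end{equation}
Next take $n=3$ and $f=R_{1,3}R_{2,3}$, for which $Df=R_{2,3}^2-R_{1,2}R_{1,3}R_{2,3}$. The result is
\[
 Nm_3=r^2+tN\,\sE[R_{1,3}R_{2,3}(T_2+T_3-(3-\lambda)T_4)]\,.
\]
Bounding the products of five overlaps in the same way, we obtain
\begin{equation}\label{e:second}
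 t\,\sE[R_{1,3}^2R_{2,3}^2]+\frac{r^2}N=(1-t)m_3+(3-\lambda)t\,m_4+O(r^5)\,.
\end{equation}

Recall from Lemma~\ref{l:psi} that $r^4\lesssim1/N$. Both terms on the left of \eqref{e:first} are nonnegative, so
\[
 (1-t)r^2\lesssim\frac1N\,,\qquad t\,m_3\lesssim\frac1N\,.
\]
If $t\le\frac12$, this already gives $r\lesssim N^{-1/2}$. Suppose that $t>\frac12$. Given $\bW$ and $\bx^3$, the variables $R_{1,3}^2$ and $R_{2,3}^2$ are i.i.d., so Jensen's inequality gives $\sE[R_{1,3}^2R_{2,3}^2]\ge r^4$. Then \eqref{e:second} yields
\[
 r^4\lesssim(1-t)r^3+\sqrt{m_3m_5}+r^5\lesssim\frac rN+\sqrt{\frac{r^5}N}\,.
\]
Equivalently, $Nr^3\lesssim1+\sqrt{Nr^3}$. Hence $r\lesssim N^{-1/3}$ in both cases. Finally, dividing \eqref{e:first} by $r^2$ and using $m_3\lesssim r^3$ gives $(Nr^2)^{-1}=1-t+O(r)$.
\end{proof}

\subsection{Integrating over the temperature}

\begin{proof}[Proof of Proposition~\ref{p:sphere}]
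Gaussian integration by parts gives $\sE[H_N(\bx^1)]=\frac{N\sqrt t}{2}\,(1+(\lambda-1)r^2)$. Therefore, for $t>0$,
\[
 \frac{\de}{\de t}\log\bbE[Y_t^\lambda]=\lambda\,\sE\left[\frac{H_N(\bx^1)}{2\sqrt t}-\frac N4\right]=\frac{\lambda(\lambda-1)}4\,Nr^2\,.
\]
As $Y_0=1$, it follows for $\lambda\notin\{0,1\}$ that
\[
 \Phi_Y(\lambda)=\frac14\int_0^1Nr(t,\lambda)^2\,\de t\,.
\]
Let $\delta=CN^{-1/3}$ bound the error term in Proposition~\ref{p:r}. On $[0,1-2\delta]$, the integrand lies between $(1-t+\delta)^{-1}$ and $(1-t-\delta)^{-1}$. Each of these has integral $\frac13\log N+O(1)$. On $[1-2\delta,1]$, the integrand is $O(N^{1/3})$ and contributes $O(1)$. The estimate is uniform in $\lambda$, so it extends to $\lambda\in\{0,1\}$ by continuity.
\end{proof}

\section{From the sphere to the cube}
\label{s:cube}

In this section we prove Proposition~\ref{p:compare}. From now on $t=1$, and Proposition~\ref{p:r} gives $r\asymp N^{-1/3}$. Let $\cQ_N=\{-1,-1+\frac2N,\ldots,1\}$, and let $p(q)=2^{-N}\binom{N}{N(1+q)/2}$ be the probability that two independent uniform points of $\Sigma_N$ have overlap $q$. Define
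\[
 a(q)=p(q)e^{Nq^2/2}\,,\qquad b(q)=\rho(q)e^{Nq^2/2}\,.
\]
Then $\psi=bK$. Summing \eqref{e:K} over $\bx,\by\in\Sigma_N$ shows that for any function $g$,
\begin{equation}\label{e:cube}
 \frac{\bbE[Y^\lambda X^2\la g(R_{1,2})\ra]}{\bbE[Y^\lambda]}=\sum_{q\in\cQ_N}a(q)K(q)g(q)\,.
\end{equation}

\begin{lem}\label{l:stirling}
We have $\rho(0)\asymp\sqrt N$, and
\[
 a(q)\le\left(1+\frac CN\right)\frac{2\rho(0)}N\quad(q\in\cQ_N)\,,\qquad
 b(q)\ge\left(1-\frac{Nq^4}2\right)\rho(0)\quad(|q|\le1)\,.
\]
\end{lem}

\begin{proof}
Stirling's formula gives $\rho(0)=(1+O(1/N))\sqrt{N/(2\pi)}$. For $|q|\le\frac12$, it also gives
\[
 p(q)=(1+O(1/N))\sqrt{\frac{2}{\pi N(1-q^2)}}\;e^{-NI(q)}\,,\qquad I(q)=\sum_{k\ge1}\frac{q^{2k}}{2k(2k-1)}\ge\frac{q^2}2+\frac{q^4}{12}\,.
\]
In this range $(1-q^2)^{-1/2}e^{-Nq^4/12}\le e^{q^2-Nq^4/12}\le e^{3/N}$, which proves the bound on $a$. For $|q|>\frac12$, the Chernoff bound $p(q)\le e^{-NI(q)}$ gives $a(q)\le e^{-N/192}$, which is much smaller. The bound on $b$ follows from $\log(1-q^2)\ge-q^2-q^4$ if $q^2\le\frac12$. Otherwise its right-hand side is negative.
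\end{proof}

\begin{lem}\label{l:decay}
For $t=1$, we have $K(q)\lesssim N^{-1/6}\exp(-cN^{1/3}|q|)$ on $[-1,1]$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:psi}, $K(0)=\psi(0)/\rho(0)\asymp N^{-1/6}$. If $|q|\le N^{-1/4}$, then $b(q)\ge\rho(0)/2$, and hence
\[
 \frac{K(q)}{K(0)}\le\frac{2\psi(q)}{\psi(0)}\lesssim\exp(-cN^{1/3}|q|)\,.
\]
So $K(q_0)\le K(0)/e$ at $q_0=C_0N^{-1/3}$, for a large enough constant $C_0$. Since $K$ is even and log-concave, it follows that $K(q)\le K(0)e^{1-|q|/q_0}$ for all $q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:compare}]
Lemmas~\ref{l:stirling} and~\ref{l:decay} give
\begin{equation}\label{e:aK}
 a(q)K(q)\lesssim N^{-2/3}\exp(-cN^{1/3}|q|)\,.
\end{equation}
The grid $\cQ_N$ has spacing $2/N$, so the sum of the right-hand side over $\cQ_N$ is $O(1)$. Now take $\lambda=1$ and $g=1$ in \eqref{e:cube}, and note that $YX^2=L^2/Y$.
\end{proof}

\section{Proof of the variance estimate and the CLT}
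\label{s:main}

We need the following result of W.-K.~Chen. His argument is short, and we include it.

\begin{lem}[{\cite[Theorem~1]{Che23}}]\label{l:convex}
Let $G:\bbR^d\to\bbR$ be convex and Lipschitz, and let $\bg$ be a standard Gaussian vector. Then $\Psi(\lambda)=\lambda^{-1}\log\bbE e^{\lambda G(\bg)}$, with $\Psi(0)=\bbE G(\bg)$, is convex on $\bbR$.
\end{lem}

\begin{proof}
Let $\bB$ be a standard Brownian motion in $\bbR^d$. For a progressively measurable process $\bu$, write $\bar\bu=\int_0^1\bu_s\,\de s$ and $\|\bu\|^2=\int_0^1|\bu_s|^2\,\de s$. The Bou\'e--Dupuis formula \cite{BD98} (see \cite[Lemma~1]{Che23} for this version) states that for Lipschitz $f$,
\[
 \log\bbE e^{f(\bB_1)}=\sup_{\bu}\bbE\Bigl[f(\bB_1+\bar\bu)-\tfrac12\|\bu\|^2\Bigr]\,,
\]
where the supremum is over all $\bu$ with $\bbE\|\bu\|^2<\infty$. Apply it to $f=\lambda G$, replacing $\bu$ by $\lambda\bu$ when $\lambda>0$:
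\[
 \Psi(\lambda)=\begin{cases}
 \sup_{\bu}\bbE\bigl[G(\bB_1+\lambda\bar\bu)-\frac\lambda2\|\bu\|^2\bigr]\,,&\lambda>0\,,\\[3pt]
 \inf_{\bu}\bbE\bigl[G(\bB_1+\bar\bu)+\frac1{2|\lambda|}\|\bu\|^2\bigr]\,,&\lambda<0\,.
 \end{cases}
\]
The first line is a supremum of convex functions of $\lambda$. The second is the infimum over $\bu$ of a jointly convex function of $(\lambda,\bu)$. So $\Psi$ is convex on each half-line. It is smooth at $0$, and therefore convex on $\bbR$.
\end{proof}

We apply this to $G=\log L$, viewed as a function of the standardized entries of $\bW$. Then
\[
 \Psi(\lambda)=(\lambda-1)\Phi_L(\lambda)\,,\qquad\Psi(1)=0\,.
\]

\begin{proof}[Proof of Theorem~\ref{t:moments}]
By Propositions~\ref{p:sphere} and~\ref{p:compare}, it suffices to prove \eqref{e:chain}. The number $\Phi_L(\lambda)$ is the slope of the chord of $\Psi$ between $\lambda$ and $1$, so it is nondecreasing in $\lambda$. This gives the two middle inequalities.

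By rotational invariance, $\bbE[\ell_1(\bx)\,|\,Y]$ is the same for every $\bx\in S_N$. Averaging it over $\Sigma_N$ and over $S_N$ shows that
\begin{equation}\label{e:conditional}
 \bbE[L\,|\,Y]=Y\,.
\end{equation}
Jensen's inequality then gives $\bbE[L^{-1}]\ge\bbE[Y^{-1}]$, which is the first inequality in \eqref{e:chain}. For the last one, use \eqref{e:conditional} and Jensen's inequality under the probability measure $L\,\de\bbP$:
\[
 \bbE[L\log L]=\bbE[L\log Y]+\bbE[L\log(L/Y)]\le\bbE[Y\log Y]+\log\bbE[L^2/Y]\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $\sigma^2=\frac16\log N$, so that $\Phi_L=\sigma^2/2+O(1)$ on $[-1,1]$. The cumulant expansion at $\lambda=0$ gives $\Psi'(0)=\frac12\Var(F_N)$. By convexity, $\Psi(0)-\Psi(-1)\le\Psi'(0)\le\Psi(1)-\Psi(0)$. This says that
\[
 2\Phi_L(-1)-\Phi_L(0)\le\frac12\Var(F_N)\le\Phi_L(0)\,,
\]
and part (a) follows.

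For part (b), note that $F_N-\frac N4+\frac1{12}\log N=\log L+\sigma^2/2$. Fix $s\in\bbR$ and set $\lambda=s/\sigma$, which lies in $[-1,1]$ for large $N$. Then
\[
 \log\bbE\exp\left(\frac s\sigma\Bigl(\log L+\frac{\sigma^2}2\Bigr)\right)
 =\lambda(\lambda-1)\Bigl(\frac{\sigma^2}2+O(1)\Bigr)+\frac{\lambda\sigma^2}2
 =\frac{s^2}2+O\Bigl(\frac{|s|}\sigma\Bigr)\,.
\]
The moment generating functions converge pointwise to that of $\cN(0,1)$, which implies convergence in distribution.
\end{proof}

The last proof also applies with $Y$ in place of $L$, by Proposition~\ref{p:sphere}. It thus gives the variance estimate of \cite{DH26a} and the CLT of \cite{Lan22} for the critical spherical model.

\section{Overlap bounds on the cube}
\label{s:overlap}

We now prove Theorem~\ref{t:overlap}. In this section $K=K_{1,0}$, so that \eqref{e:cube} and \eqref{e:aK} control $\bbE[X^2\la g(R_{1,2})\ra]$. It remains to remove the weight $X^2$. The first bound below is the comparison theorem of \cite{DH26a}.

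\begin{lem}\label{l:X}
We have $\bbE[(X-1)^2]\lesssim N^{-1/3}$ and $\bbE[X^{-1/4}]\lesssim1$.
\end{lem}

\begin{proof}
By \eqref{e:conditional}, $\bbE X=1$. Since $K$ is even and nonincreasing on $[0,1]$, \eqref{e:cube} and Lemma~\ref{l:stirling} give
\[
 \bbE[X^2]\le\left(1+\frac CN\right)\rho(0)\cdot\frac2N\sum_{q\in\cQ_N}K(q)
 \le\left(1+\frac CN\right)\rho(0)\left(\int_{-1}^1K(q)\,\de q+\frac{4K(0)}N\right).
\]
Here $\rho(0)K(0)/N\lesssim N^{-2/3}$. Using the lower bound on $b$, the identity $\int bK=1$, and Lemma~\ref{l:decay}, we get
\[
 \rho(0)\int_{-1}^1K(q)\,\de q\le1+\frac{N\rho(0)}2\int_{-1}^1q^4K(q)\,\de q\le1+CN^{3/2}N^{-1/6}N^{-5/3}=1+CN^{-1/3}\,.
\]
This proves the first bound. In particular, $\bbP(X<\frac12)\lesssim N^{-1/3}$.

By the Cauchy--Schwarz inequality and Theorem~\ref{t:moments}, $\bbE[X^{-1/2}]\le(\bbE[L^{-1}]\,\bbE Y)^{1/2}\lesssim N^{1/12}$. A second application of Cauchy--Schwarz gives
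\[
 \bbE[X^{-1/4}]\le2^{1/4}+\bigl(\bbP(X<\tfrac12)\,\bbE[X^{-1/2}]\bigr)^{1/2}\lesssim1\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:overlap}]
Let $V=\la\exp(c_0N^{1/3}|R_{1,2}|)\ra$, where $c_0$ is half the constant $c$ in \eqref{e:aK}. Then \eqref{e:cube} gives $\bbE[X^2V]\lesssim1$. By H\"older's inequality and Lemma~\ref{l:X},
\[
 \bbE[V^{1/9}]\le\bbE[X^2V]^{1/9}\,\bbE[X^{-1/4}]^{8/9}\le C\,.
\]
For $0<\theta\le\frac19$, Jensen's inequality now gives
\[
 \bbE\la\exp(\theta c_0N^{1/3}|R_{1,2}|)\ra\le\bbE[V^\theta]\le C^{9\theta}\,,
\]
which is at most $2$ if $\theta$ is small.

For the lower bound, fix $\eta>0$. The interval $|q|\le\eta N^{-1/3}$ contains at most $\eta N^{2/3}+1$ points of $\cQ_N$. So by \eqref{e:cube}, \eqref{e:aK} and Lemma~\ref{l:X},
\[
 \bbE\la\bone\{|R_{1,2}|\le\eta N^{-1/3}\}\ra
 \le\bbP(X<\tfrac12)+4\,\bbE\bigl[X^2\la\bone\{|R_{1,2}|\le\eta N^{-1/3}\}\ra\bigr]
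 \lesssim N^{-1/3}+\eta\,.
\]
For small $\eta$ and large $N$, the left-hand side is at most $\frac12$. Hence $\bbE\la R_{1,2}^2\ra\ge\frac12\eta^2N^{-2/3}$.
\end{proof}

\end{document}
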